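\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\K}{\mathsf{K}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\overline{\Omega}}
\newcommand{\dee}{\,{\rm d}}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\begin{document}
\title{A characterization of initial traces for a semilinear heat equation\\
under the Dirichlet boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $p>1$ we characterize, up to a multiplicative constant, the initial traces of nonnegative solutions to $\partial_tu=\Delta u+u^p$ under the Dirichlet boundary condition. The characterization is a Carleson condition on balls, and it holds in smooth domains and in Lipschitz domains. Up to and including the critical exponent we remove the constant: the threshold of local solvability is given by the best constant in a linear trace inequality. We show that this fails beyond the critical exponent. We also compute the exact amplitudes of the optimal singularities in the critical cases.
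\end{abstract}

\section{Introduction}
Let $\Omega$ be a domain in $\R^N$, $N\ge1$, and let $p>1$. This paper is concerned with the problem
\begin{equation}
\tag{E}\label{E}
\partial_tu=\Delta u+u^p,\quad u\ge0\quad\mbox{in}\quad Q_T:=\Omega\times(0,T),\qquad u=0\quad\mbox{on}\quad\partial\Omega\times(0,T),
\end{equation}
and with the Cauchy--Dirichlet problem
\begin{equation}
\tag{P}\label{P}
u\mbox{ satisfies \eqref{E}},\qquad \phi u=\mu\quad\mbox{on}\quad\OO\times\{0\}.
\end{equation}
Here $\mu$ belongs to the set ${\mathcal M}(\OO)$ of nonnegative Radon measures on $\OO$, and $\phi$ is a weight adapted to $\Omega$. In a smooth domain $\phi$ is the function $d(x):={\rm dist}\,(x,\partial\Omega)$. We ask which measures $\mu$ occur. Throughout the paper
$$
\beta:=\frac1{p-1},\qquad p':=\frac p{p-1}=1+\beta,\qquad p_n:=1+\frac2n,\qquad B_\Omega(z,\sigma):=\OO\cap B(z,\sigma).
$$

Extending their work on $\R^N$ \cite{HI01} and their work with Takahashi on the half-space \cite{HIT}, Hisa and Ishige \cite{HI} proved the following in uniformly regular domains of class $C^2$.
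\begin{itemize}
\item[(A)] If $u$ solves \eqref{E}, then $du$ has an initial trace $\nu\in{\mathcal M}(\OO)$, and
$\nu(B_\Omega(z,\sigma))\le C(d(z)+\sigma)\sigma^{N-2\beta}$ for small $\sigma$. If $z\in\Omega$ and $n=N$, or if $z\in\partial\Omega$ and $n=N+1$, then $\nu(B_\Omega(z,\sigma))=O(|\log\sigma|^{-n/2})$ when $p=p_n$. If $p\ge2$, then $\nu(\partial\Omega)=0$. (See \cite[Theorems~1.1 and 1.2]{HI}.)
\item[(B)] If $p<p_{N+1}$, then \eqref{P} is locally solvable if and only if $\mu(B_\Omega(z,1))/(1+d(z))$ is bounded. For $p\ge p_{N+1}$ there are explicit singular measures $\mu_i$ and finite positive thresholds $\kappa_i(z)$ which separate solvable from unsolvable multiples $\kappa\mu_i$. (See \cite[Theorems~1.4 and 1.5]{HI}.)
\end{itemize}
For $N\ge2$ and $p\ge p_{N+1}$ the conditions in (A) are not sufficient, however small their constants are (see Remark~\ref{R:Cantor}). The values of the thresholds in (B) are not found in \cite{HI}.

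More is known away from the boundary. Baras and Pierre \cite{BP} gave an exact but implicit criterion by convex duality, and derived capacity conditions from it. In $\R^N$, global solvability is equivalent up to a constant to a Riesz capacity condition; see Nguyen \cite{N}, and Diebou and Phuc \cite{DP} for distributional data. For bounded domains the capacity conditions in \cite{BP,N} are necessary only on compact subsets of $\Omega$. Criteria which take the boundary into account are known for elliptic problems; see Kalton and Verbitsky \cite{KV} and Bidaut-V\'eron, Hoang, Nguyen, and V\'eron \cite{BHNV}. There are also general pointwise criteria, which compare the first two Picard iterates, with different constants for necessity and sufficiency; see \cite{BC,GV}.

In this paper we replace (A) by a condition which is necessary and, with a smaller constant, sufficient for every $p>1$. We then close the gap between the two constants for $p\le p_{N+1}$, and determine the thresholds in (B) at both critical exponents.

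\subsection{Notation and definition of solutions}
Let $G$ be the minimal Dirichlet heat kernel in $\Omega$. We assume that there are positive continuous functions $\phi$ in $\Omega$ and $\Phi$ in $\OO\times(0,\infty)$, and constants $R\in(0,\infty]$, $C_0\ge1$, $\gamma\ge0$, $\alpha\in(0,1]$, which satisfy condition~({\bf H}) below. We extend $\phi$ by zero outside $\Omega$, and set
$$
K(x,y,t):=\frac{G(x,y,t)}{\phi(y)},\quad V(x,r):=r^N\Phi(x,r)^2,\quad
H(x,y,t):=\frac{\phi(x)}{V(x,\sqrt t)}\exp\left(-\frac{|x-y|^2}{C_0t}\right).
$$
\begin{itemize}
\item[({\bf H})] \begin{itemize}
\item[(1)] For $x,y\in\OO$ and $r,s>0$,
$$
\Phi(y,s)\le C_0\left(1+\frac{s+|x-y|}r\right)^\gamma\Phi(x,r),\qquad \phi(x)\le C_0\Phi(x,r).
$$
If $r<R$, then $\int_{B(x,r)}\phi\dee y\ge C_0^{-1}r^N\Phi(x,r)$.
\item[(2)] For $x,y,y'\in\Omega$, $0<t<R^2$, and $s\ge0$, we have $K(x,y,t)\le C_0H(x,y,t)$. If $|x-y|<2\sqrt t$, then $K(x,y,t)\ge C_0^{-1}H(x,y,t)$. If $|y-y'|+\sqrt s<\sqrt t/2$, then
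$$
|K(x,y,t)-K(x,y',t-s)|\le C_0\left(\frac{|y-y'|+\sqrt s}{\sqrt t}\right)^\alpha H(x,y,t).
$$
\item[(3)] $\int_\Omega K(x,y,t)\phi(x)\dee x\to1$ as $t\to+0$, uniformly in $y\in\Omega$.
\end{itemize}
\end{itemize}
By ({\bf H})-(2), $K$ extends continuously to $y\in\OO$, and these estimates persist.

\begin{remark}\label{R:H}\rm
Condition ({\bf H}) holds in the following cases.

(1) $\Omega$ is uniformly regular of class $C^2$ with $\partial\Omega\ne\emptyset$, $\phi=d$, $\Phi(x,r)=d(x)+r$, $\gamma=1$, and $R$ is small. We call this {\it the smooth case}; it is the setting of \cite{HI}. The interior ball condition gives ({\bf H})-(1). For small $t$, the kernel $G$ is bounded above and below by expressions
\begin{equation}\label{eq:HK}
ct^{-\frac N2}\frac{\phi(x)\phi(y)}{\Phi(x,\sqrt t)\Phi(y,\sqrt t)}\exp\left(-c'\frac{|x-y|^2}t\right)
\end{equation}
(see \cite{Cho,Z} and \cite[Remark~1.1]{HI}; we use the lower bound only near the diagonal). The interior and boundary $C^{1+\alpha}$ estimates \cite[Chapter~IV]{LSU}, applied to $G(x,\cdot,\cdot)$, then give ({\bf H})-(2). For ({\bf H})-(3), write $d=d_1+d_2$, where $d_1\in C^2(\OO)$ has bounded Laplacian and $d_2$ is Lipschitz and vanishes near $\partial\Omega$. Duhamel's formula for $d_1$, and the upper bound \eqref{eq:HK} for $d_2$, show that $|\int G(x,y,t)d_i(x)\dee x-d_i(y)|\le C\sqrt t\,d(y)$.

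(2) $\Omega$ is a bounded Lipschitz domain, $\phi$ is its first Dirichlet eigenfunction, and $R<\infty$. Alternatively, $\Omega$ is the region above a Lipschitz graph, $\phi$ is a positive harmonic function vanishing on $\partial\Omega$, and $R=\infty$. In both cases $\Phi(x,r)=\sup_{B(x,r)}\phi$. It is known \cite{LS,GS} that $\Phi$ is doubling, that $\phi$ is comparable to $\Phi(x,r)$ on a subball of $B_\Omega(x,r)$ of radius comparable to $r<R$, that \eqref{eq:HK} holds for $t<R^2$, and that the Doob transform by $\phi$ satisfies the parabolic Harnack inequality, hence the H\"older estimate, up to the boundary. The integral in ({\bf H})-(3) equals $e^{-\lambda_1t}$ and $1$, respectively.

(3) $\Omega=\R^N$, $\phi=\Phi=1$, $\gamma=0$, and $R=\infty$.
\end{remark}

From now on we assume ({\bf H}) and $T\in(0,R^2]$. We write
\begin{align*}
[\K(t)\mu](x)&:=\int_{\OO}K(x,y,t)\dee\mu(y), & [\G(t)f](x)&:=\int_\Omega G(x,y,t)f(y)\dee y,\\
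[\PP(t)f](y)&:=\int_\Omega K(x,y,t)f(x)\phi(x)\dee x, & \K^*f&:=\int_0^T\PP(t)f(t)\dee t,
\end{align*}
and $\|f\|_q$ denotes the norm of $L^q(Q_T,\phi\dee x\dee t)$. The notions of solution are those of \cite{HI}.

\begin{definition}\rm
Let $u\ge0$ be measurable and finite a.e.\ in $Q_T$. It is a solution to \eqref{P} if
\begin{equation}\label{eq:mild}
u(t)=\K(t)\mu+\int_0^t\G(t-s)u(s)^p\dee s\quad\mbox{a.e.\ in }Q_T,
\end{equation}
and a supersolution if this holds with $\ge$. It is a solution to \eqref{E} if, for a.a.\ $\tau\in(0,T)$,
$u(t)=\G(t-\tau)u(\tau)+\int_\tau^t\G(t-s)u(s)^p\dee s$ a.e.\ in $\Omega\times(\tau,T)$. Problem~\eqref{P} is locally solvable if it has a solution in $Q_T$ for some $T>0$.
\end{definition}

\subsection{Main results}
The first theorem identifies the initial traces of \eqref{E} with the solvable data of \eqref{P}. In the smooth case it is contained in \cite[Theorem~1.1]{HI}, except for the last assertion of (1).

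\begin{theorem}\label{T1}
{\rm (1)} If $u$ solves \eqref{E} in $Q_T$, then there is a unique $\nu\in{\mathcal M}(\OO)$ such that
$$
\underset{t\to+0}{\rm ess\,lim}\int_\Omega\psi\,\phi\,u(t)\dee x=\int_{\OO}\psi\dee\nu,\qquad\psi\in C_0(\R^N).
$$
Moreover, $u$ solves \eqref{P} with $\mu=\nu$.

{\rm (2)} If $u$ solves \eqref{P} in $Q_T$, then it solves \eqref{E} and its initial trace is $\mu$.
\end{theorem}

We attach three quantities to $\mu\in{\mathcal M}(\OO)$. Each is homogeneous of degree one in $\mu$ and may be infinite. The first is the {\it Carleson constant}
\begin{equation}\label{eq:Carleson}
[\mu]_T:=\sup_B\left(\frac1{\mu(B)}\int_B\int_0^{\sigma^2}\left(\frac{\mu(B\cap B(y,\sqrt t))}{t^{N/2}\Phi(y,\sqrt t)}\right)^{p-1}\dee t\dee\mu(y)\right)^\beta,
\end{equation}
where $B=B_\Omega(z,\sigma)$ runs over all balls with $z\in\OO$, $0<\sigma<\sqrt T$, and $\mu(B)>0$. The second, ${\mathcal C}_T(\mu)$, is the least $A$ such that every compact set $E\subset\OO$ satisfies
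$$
\mu(E)\le A\,{\rm Cap}_T(E),\qquad {\rm Cap}_T(E):=\inf\{\|f\|_{p'}^{p'}\,:\,f\ge0,\ \K^*f\ge1\mbox{ on }E\}.
$$
The third, $\Lambda_T(\mu)$, is the least $A$ for which the {\it trace inequality}
\begin{equation}\label{eq:trace}
\int_{\OO}(\K^*f)^{p'}\dee\mu\le\beta^\beta A\,\|f\|_{p'}^{p'}
\end{equation}
holds for all measurable $f\ge0$ in $Q_T$.

\begin{theorem}\label{T2}
Let $p>1$. There are positive constants $c_1$ and $C_1$, depending only on $N$, $p$, $C_0$, and $\gamma$, with the following properties.
\begin{itemize}
\item[{\rm (1)}] If \eqref{P} has a solution in $Q_T$, then $[\mu]_T\le C_1$.
\item[{\rm (2)}] If $[\mu]_T\le c_1$, then \eqref{P} has a solution in $Q_T$, and it satisfies $u\le C_1[\mu]_T\,t^{-\beta}$.
\item[{\rm (3)}] Each of $[\mu]_T$, ${\mathcal C}_T(\mu)$, $\Lambda_T(\mu)$ is at most $C_1$ times each of the others.
\end{itemize}
\end{theorem}

Thus $\kappa\mu$ is an initial trace for some $\kappa>0$ if and only if $[\mu]_T<\infty$ for some $T$, and for all $\kappa>0$ if and only if $[\mu]_T\to0$ as $T\to+0$. If $R=\infty$, the choice $T=\infty$ gives a criterion for global existence. For a measure on the boundary of a half-space and $p<2$, the inner integral in \eqref{eq:Carleson} is the Wolff potential of the Bessel capacity $C_{2(2-p)/p,\,p'}$ in $\R^{N-1}$ (see \cite{AH}).

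\begin{corollary}\label{C1}
If \eqref{P} has a solution in $Q_T$, then every bounded Borel set $E\subset\OO$ satisfies
$$
\mu(E)\le C\left(\int_0^T\left(\int_{\{{\rm dist}\,(x,E)<\sqrt t\}}\phi\dee x\right)^{1-p}\dee t\right)^{-\beta}.
$$
\end{corollary}
In the smooth case, the choice $E=B_\Omega(z,\sigma)$ gives \cite[Theorem~1.2-(1),(2),(3)]{HI}. The choice $E=B_\Omega(z,R)\cap\{d\le\sigma\}$ gives \cite[Theorem~1.2-(4)]{HI}, and also the estimate of \cite[Corollary~1.1]{HI} for $T\le R^2$ without its $C^{2,\theta}$ hypothesis.

Next, we turn to the constant. Set
$$
\Lambda(\mu):=\lim_{T\to+0}\Lambda_T(\mu),\qquad D_T(\mu):=\sup_{z\in\OO}\ \sup_{0<\sigma<\sqrt T}\frac{\mu(B_\Omega(z,\sigma))}{\sigma^{N-2\beta}\Phi(z,\sigma)}.
$$
\begin{theorem}\label{T3}
\begin{itemize}
\item[{\rm (1)}] If \eqref{P} is locally solvable, then $\Lambda(\mu)\le1$.
\item[{\rm (2)}] If $\Lambda(\mu)<1$ and $\lim_{T\to+0}D_T(\mu)=0$, then \eqref{P} is locally solvable.
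\item[{\rm (3)}] If $p\le1+2/(N+\gamma)$, then $\Lambda(\mu)<1$ alone implies local solvability. In the smooth case this also holds for $p\le p_N$ when ${\rm dist}\,({\rm supp}\,\mu,\partial\Omega)>0$.
\item[{\rm (4)}] Let $\Omega$ be a half-space, $N\ge2$, $\phi=d$, and $p>p_{N+1}$. Then there is $\mu$ with $\Lambda(\mu)<1$ for which \eqref{P} is not locally solvable.
\end{itemize}
\end{theorem}
Hence, for $p\le p_{N+1}$ in the smooth case and for $p\le p_N$ in $\R^N$, every measure $\mu$ satisfies
$$
\sup\{\kappa\ge0\,:\,\mbox{\eqref{P} with the datum $\kappa\mu$ is locally solvable}\}=\frac1{\Lambda(\mu)}.
$$
By assertion~(4), the range $p\le p_{N+1}$ cannot be enlarged.

Our last theorem concerns the smooth case. Fix $z\in\OO$. Let $n=N$ if $z\in\Omega$ and $n=N+1$ if $z\in\partial\Omega$, and let $p=p_n$. With Euler's function $\Gamma$, set
$$
c_z:=\left\{\begin{array}{ll}
(4\pi)^{-1}p^{-\frac N2}d(z)^{1-p}&\mbox{if }z\in\Omega,\vspace{3pt}\\
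2^{2p-3}\pi^{\frac p2-2}p^{-\frac{N+p+1}2}\Gamma(1+\frac p2)&\mbox{if }z\in\partial\Omega,
\end{array}\right.\qquad
A_z:=\left(\frac n{4c_z}\right)^{\frac n2}.
$$
Put $\ell(x):=[\log(e+|x-z|^{-1})]^{-\frac n2-1}\chi_{B_\Omega(z,1)}(x)$. The critical measures of \cite[Theorem~1.5]{HI} and their associated constants $b_i$ are
$$
\begin{array}{lll}
\dee\mu_1=d(x)|x-z|^{-N}\ell(x)\dee x, & b_1:=N\omega_Nd(z) & (z\in\Omega),\vspace{2pt}\\
\dee\mu_2=d(x)|x-z|^{-N-1}\ell(x)\dee x,\quad & b_2:=\omega_{N-1} & (z\in\partial\Omega),\vspace{2pt}\\
\dee\mu_3=|x-z|^{1-N}\ell(x)\dee S, & b_3:=(N-1)\omega_{N-1}\quad & (z\in\partial\Omega,\ N\ge2).
\end{array}
$$
Here $\dee S$ is the surface measure on $\partial\Omega$, $\omega_k$ is the volume of the unit ball in $\R^k$, and $\omega_0=1$.

\begin{theorem}\label{T4}
{\rm (1)} If \eqref{P} is locally solvable, then
$$
\limsup_{\sigma\to+0}|\log\sigma|^{\frac n2}\mu(B_\Omega(z,\sigma))\le A_z,\qquad
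\liminf_{\sigma\to+0}|\log\sigma|^{\frac n2}\mu(B_\Omega(z,\sigma))\le\frac{p-1}{p^{p'}}A_z.
$$
Each of the two bounds is attained by a locally solvable datum.

{\rm (2)} For $i=1,2,3$, problem \eqref{P} with $\mu=\kappa\mu_i$ is locally solvable if and only if
$$
\kappa\le\kappa_i:=p^{-p'}A_z/b_i.
$$
\end{theorem}
The numbers $\kappa_i$ depend only on $N$. For instance, $\kappa_1=1/2$ if $N=2$, and $\kappa_2=\pi/4$ if $N=1$. The statements for interior points also hold in $\R^N$, with $d$ replaced by $1$ and with the same proof.

\begin{remark}\rm
Two points remain undecided. We do not settle the equality case $\Lambda(\mu)=1$ for general $\mu$. For data with $\lim_{T\to+0}D_T(\mu)>0$, such as the pure power singularities of \cite[Theorem~1.5]{HI}, we determine the threshold only up to the constants of Theorem~\ref{T2}.
\end{remark}

The necessity of \eqref{eq:trace} rests on the duality argument of \cite{BP}, with a test function divided by a positive solution of the backward heat equation. The equivalence of trace, capacity, and ball-testing conditions is modelled on classical potential theory \cite{AH,KS,KV}. For sufficiency we show directly that a maximal function of $\mu$ gives a supersolution. For Theorem~\ref{T3} we test the equation against a solution of the linearized backward equation, and use that this solution is almost constant at the parabolic scale. The law $a'=ca^p$ for the amplitude of the Gaussian, which underlies Theorem~\ref{T4}, was used by Torebek \cite{T} to construct a solution with zero initial trace at $p=p_N$. The interior constant $A_z$ appears there in the asymptotics of the mass of that solution. The two bounds in Theorem~\ref{T4}-(1) are analogues of Hille's oscillation criteria \cite{Hille}.

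Section~2 contains the necessary conditions and the proofs of Corollary~\ref{C1} and Theorem~\ref{T1}. Theorems~\ref{T2}, \ref{T3}, and \ref{T4} are proved in Sections~3, 4, and 5, respectively.

\section{Necessary conditions and initial traces}
\subsection{Preliminaries}
In Sections~2--4 the constants $C$ depend only on $N$, $p$, $C_0$, and $\gamma$, unless stated otherwise. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$. An {\it $r$-net} of a set is a maximal $r$-separated subset $\{x_j\}$. The balls $B(x_j,r)$ cover the set and have bounded overlap.

By ({\bf H})-(1), $V(x,r)/V(y,r)\le C(1+|x-y|/r)^{2\gamma}$, and we absorb such factors into Gaussian factors without comment. Condition ({\bf H}) and H\"older's inequality give
\begin{gather}
\label{eq:vol}
\int_{B(y,r)}\phi^q\dee x\asymp r^N\Phi(y,r)^q,\qquad q\in\{1,2,p+1\},\quad r<R,\\
\label{eq:mass}
\int_{B(y,\sqrt t)}K(x,y,t)\phi(x)\dee x\ge C^{-1},\qquad
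\int_\Omega H(x,y,t)e^{|x-y|/\sqrt t}\phi(x)\dee x\le C,\qquad t<R^2,
\end{gather}
for $y\in\OO$. The upper bound in \eqref{eq:vol} holds for all $r$. The semigroup property of $G$ and dominated convergence yield $\G(t)\K(s)=\K(t+s)$ and $\PP(t)\PP(s)=\PP(t+s)$ for $t+s<R^2$. Furthermore, $\G(t)(\phi f)=\phi\PP(t)f$.

If \eqref{P} has a supersolution $v$, then the Picard iterates starting from $\K(t)\mu$ increase to a solution $u\le v$, the minimal one (as in \cite[Lemma~2.1]{HI}). In particular, a measure dominated by a solvable datum is solvable.

\subsection{The trace inequality}
Let $\underline P_T$ and $\overline P_T$ be the infimum and the supremum of $[\PP(t)1](y)$ over $\OO\times(0,T)$. By \eqref{eq:mass}, $\overline P_T/\underline P_T\le C$. By ({\bf H})-(3), this ratio tends to $1$ as $T\to+0$.

\begin{proposition}\label{P:nec}
If \eqref{P} has a solution $u$ in $Q_T$, then $\Lambda_T(\mu)\le(\overline P_T/\underline P_T)^\beta$.
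\end{proposition}
{\bf Proof.}
By density and Fatou's lemma it suffices to consider $f=F/\phi$, where $0\le F\in C_0^\infty(Q_{T'})$ and $T'<T$. Write $\G^*g(s):=\int_s^{T'}\G(t-s)g(t)\dee t$, and set
$$
h(s):=\G(T'-s)\phi,\qquad w:=h^{-1}\G^*F,\qquad g:=p'w^\beta F.
$$
Then $\partial_sh+\Delta h=0$ and $\underline P_T\le h/\phi\le\overline P_T$. For each $s$, the function $w(s)$ is either positive or identically zero. We claim that
\begin{equation}\label{eq:Kato}
hw^{p'}+\frac4p\,\G^*\big(h|\nabla w^{p'/2}|^2\big)\le\G^*g\quad\mbox{in}\quad\Omega\times[0,T').
\end{equation}
Let $D\Subset\Omega$ be a smooth domain containing the spatial support of $F$. Define $\G_D^*$ with the heat kernel of $D$, and put $w_D:=h^{-1}\G_D^*F$. For $\Theta(a):=(a+\delta)^{p'}-\delta^{p'}$ with $\delta>0$, we have
$$
-(\partial_s+\Delta)\big(h\Theta(w_D)\big)=\Theta'(w_D)F-h\Theta''(w_D)|\nabla w_D|^2.
$$
Since $\Theta(w_D)$ vanishes on $\partial D$ and near $s=T'$, it follows that
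$$
h\Theta(w_D)+\G_D^*\big(h\Theta''(w_D)|\nabla w_D|^2\big)=\G_D^*\big(\Theta'(w_D)F\big).
$$
As $D$ increases to $\Omega$, $w_D$ increases to $w$ and $\nabla w_D\to\nabla w$ locally uniformly. Letting $D\to\Omega$ and then $\delta\to0$, we obtain \eqref{eq:Kato} from Fatou's lemma.

Evaluating \eqref{eq:mild} at a point with $t>T'$, we see that $u^p$ is integrable on ${\rm supp}\,F$. We multiply \eqref{eq:mild} by $g$ and integrate:
$$
\int_{\OO}\K^*(g/\phi)\dee\mu+\iint u^p\,\G^*g\dee x\dee t=\iint ug\dee x\dee t<\infty.
$$
Young's inequality $p'ab\le a^p+\beta^\beta b^{p'}$, with $a=uw^\beta$ and $b=F/h$, together with \eqref{eq:Kato} gives
$$
ug\le u^phw^{p'}+\beta^\beta h^{-\beta}F^{p'}\le u^p\,\G^*g+\beta^\beta\underline P_T^{-\beta}f^{p'}\phi.
$$
Therefore
\begin{equation}\label{eq:BP}
\int_{\OO}\K^*(g/\phi)\dee\mu\le\beta^\beta\underline P_T^{-\beta}\|f\|_{p'}^{p'}.
\end{equation}
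Dividing \eqref{eq:Kato} at $s=0$ by $\phi$, we find $\overline P_T^{-\beta}(\K^*f)^{p'}\le\K^*(g/\phi)$ in $\Omega$. This extends to $\OO$ by continuity, and the proposition follows. $\Box$\vspace{5pt}

If $\PP(t)1\equiv1$ and ${\rm supp}\,\mu\subset\Omega$, then \eqref{eq:Kato} and \eqref{eq:BP} give the stronger inequality
\begin{equation}\label{eq:grad}
\int(\K^*f)^{p'}\dee\mu+\frac4p\iint_{Q_T}[\K(s)\mu]\,|\nabla w^{p'/2}|^2\phi\dee x\dee s\le\beta^\beta\|f\|_{p'}^{p'}
\end{equation}
for $0\le\phi f\in C_0^\infty(Q_T)$, where $w(s)=\int_s^T\PP(t-s)f(t)\dee t$.

\begin{lemma}\label{L:chain}
We have $[\mu]_T\le C\,{\mathcal C}_T(\mu)$ and ${\mathcal C}_T(\mu)\le\beta^\beta\Lambda_T(\mu)$. Furthermore, for bounded Borel sets $E\subset\OO$,
\begin{equation}\label{eq:content}
\mu(E)\le C\Lambda_T(\mu)\left(\int_0^T\left(\int_{\{{\rm dist}\,(x,E)<\sqrt t\}}\phi\dee x\right)^{1-p}\dee t\right)^{-\beta}.
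\end{equation}
\end{lemma}
{\bf Proof.}
The second inequality is immediate from the definitions. Let $A:={\mathcal C}_T(\mu)<\infty$, $\lambda:=\mu|_E$, and $f\ge0$. By inner regularity, $\mu(\{\K^*f>a\})\le Aa^{-p'}\|f\|_{p'}^{p'}$. Hence
$$
\iint f\,[\K(t)\lambda]\,\phi\dee x\dee t=\int_E\K^*f\dee\mu\le\int_0^\infty\min\{\mu(E),Aa^{-p'}\|f\|_{p'}^{p'}\}\dee a=p\,\mu(E)^{\frac1p}A^{\frac1{p'}}\|f\|_{p'}.
$$
By duality,
\begin{equation}\label{eq:energy}
\|\K(\cdot)\lambda\|_p^p\le p^pA^{p-1}\mu(E).
\end{equation}
For $x\in B(y,\sqrt t)$, condition ({\bf H})-(2) gives $[\K(t)\lambda](x)\ge C^{-1}\phi(x)\lambda(B(y,\sqrt t))/V(y,\sqrt t)$. Thus, by \eqref{eq:vol},
$$
\|\K(\cdot)\lambda\|_p^p=\int\int_0^T\big[\PP(t)(\K(t)\lambda)^{p-1}\big](y)\dee t\dee\lambda(y)
\ge\frac1C\int\int_0^T\left(\frac{\lambda(B(y,\sqrt t))}{t^{N/2}\Phi(y,\sqrt t)}\right)^{p-1}\dee t\dee\lambda(y).
$$
Taking a ball for $E$, we get $[\mu]_T\le CA$.

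Finally, let $E_t:=\{{\rm dist}\,(x,E)<\sqrt t\}$. By \eqref{eq:mass}, $\int_{E_t}[\K(t)\lambda]\phi\dee x\ge C^{-1}\mu(E)$. H\"older's inequality then gives $\int[\K(t)\lambda]^p\phi\dee x\ge C^{-1}\mu(E)^p(\int_{E_t}\phi\dee x)^{1-p}$. With \eqref{eq:energy} this proves \eqref{eq:content}. $\Box$\vspace{5pt}

Corollary~\ref{C1}, Theorem~\ref{T2}-(1), and Theorem~\ref{T3}-(1) follow from Proposition~\ref{P:nec} and Lemma~\ref{L:chain}.

\subsection{Proof of Theorem~\ref{T1}}
Let $u$ solve \eqref{E}, and let $I$ be the set of times $\tau$ for which the identity in the definition holds. For $\tau\in I$ put $\mu_\tau:=\phi u(\tau)\dee x$. This is a Radon measure on $\OO$, by the lower bound for $K$ and the finiteness of $u$. The function $u(\cdot,\tau+\cdot)$ solves \eqref{P} with the datum $\mu_\tau$. By Corollary~\ref{C1} there is $r_0>0$ such that
\begin{equation}\label{eq:growth}
\mu_\tau(B_\Omega(z,r_0))\le Cr_0^{N-2\beta}\Phi(z,r_0),\qquad z\in\OO,
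\end{equation}
for all small $\tau\in I$. So these measures have polynomial growth, uniformly in $\tau$.

Every sequence in $I$ tending to $0$ has a subsequence $\{\tau_j\}$ along which $\mu_{\tau_j}$ converges vaguely to some $\nu$ of polynomial growth. The continuity and the Gaussian decay of $K$ give $\K(t-\tau_j)\mu_{\tau_j}\to\K(t)\nu$ pointwise. By monotone convergence in the nonlinear term, $u$ solves \eqref{P} with $\mu=\nu$.

In particular, $u$ determines $\K(t)\nu$ for a.a.\ $t$. For $\psi\in C_0(\R^N)$, conditions ({\bf H})-(2),(3) show that $\PP(t)\psi\to\psi$ as $t\to+0$, with a Gaussian majorant. Hence
$$
\int\psi\,[\K(t)\nu]\,\phi\dee x=\int\PP(t)\psi\dee\nu\longrightarrow\int\psi\dee\nu.
$$
Thus $\nu$ does not depend on the sequence, and (1) follows.

A solution to \eqref{P} solves \eqref{E} by the semigroup property and Fubini's theorem. If $\nu$ is its trace, then $\K(t)\mu=\K(t)\nu$ a.e.\ by (1). Since $\mu$ has polynomial growth by Corollary~\ref{C1}, the argument above gives $\mu=\nu$. $\Box$

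\section{Sufficient conditions}
We prove Theorem~\ref{T2}-(2),(3). Let $\epsilon:=[\mu]_T<\infty$, and set
$$
\M(x,r):=\sup_{\rho\ge r}\frac{\mu(B(x,\rho))}{V(x,\rho)},\qquad w(x,t):=\phi(x)\M(x,\sqrt t).
$$
We show that a multiple of $w$ is a supersolution if $\epsilon$ is small.\vspace{3pt}

\noindent\underline{Step 1.}
A ball $B=B_\Omega(z,\sigma)$ with $\sigma<\sqrt T$ has a subset $B'$ of diameter at most $\sigma/2$ with $\mu(B')\ge\mu(B)/C$. Restricting the integrals in \eqref{eq:Carleson} to $y\in B'$ and $t>\sigma^2/4$, we obtain $D_T(\mu)\le C\epsilon$. For $r<\sqrt T$ and $\rho\ge r$, an $r$-net of $B_\Omega(x,\rho)$ then gives $\mu(B(x,\rho))\le C\epsilon r^{-2\beta}\rho^N\Phi(x,\rho)$. Since $\Phi(x,\rho)\ge\Phi(x,r)/C$, we get
\begin{equation}\label{eq:M1}
\M(x,r)\le\frac{C\epsilon r^{-2\beta}}{\Phi(x,r)},\qquad r<\sqrt T.
\end{equation}
In particular, $w\le C\epsilon t^{-\beta}$. The inclusion $B(y,\rho)\subset B(x,4\rho+|x-y|)$ and ({\bf H})-(1) yield
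\begin{equation}\label{eq:M2}
\M(y,r)\le C\left(1+\frac{|x-y|}r\right)^{N+2\gamma}\M(x,4r).
\end{equation}
Decomposing $\OO$ into dyadic annuli around $x$, we obtain from ({\bf H})-(2) that
\begin{equation}\label{eq:M3}
\K(t)\mu\le C_2w(t).
\end{equation}

\noindent\underline{Step 2.}
We claim that, for $x\in\OO$ and $4r<\sqrt T$,
\begin{equation}\label{eq:local}
\int_0^{r^2}\int_{B(x,r)}w^p\phi\dee y\dee s\le C\epsilon^{p-1}V(x,r)\M(x,r).
\end{equation}
Let $\lambda:=\mu|_{B(x,4r)}$, $y\in B_\Omega(x,r)$, and $s<r^2$. In the supremum defining $\M(y,\sqrt s)$, the radii larger than $r$ are controlled by \eqref{eq:M2}. Each radius $\rho_0\le r$ is controlled by the average over $\rho\in(\rho_0,2\rho_0)$. Thus
$$
\M(y,\sqrt s)^p\le C\M(x,r)^p+C\int_{\sqrt s}^{2r}\left(\frac{\lambda(B(y,\rho))}{V(y,\rho)}\right)^p\frac{\dee\rho}\rho.
$$
The first term contributes at most $Cr^{N+2}\Phi(x,r)^{p+1}\M(x,r)^p$ to \eqref{eq:local}, which is admissible by \eqref{eq:M1}. For the second term we use
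$\lambda(B(y,\rho))^p\le\int_{B(y,\rho)}\lambda(B(\xi,2\rho))^{p-1}\dee\lambda(\xi)$.
By Fubini's theorem and \eqref{eq:vol}, its contribution is at most
$$
C\int_0^{2r}\!\int_\Omega\left(\frac{\lambda(B(y,\rho))}{V(y,\rho)}\right)^p\phi^{p+1}\dee y\,\rho\dee\rho
\le C\int\!\int_0^{2r}\left(\frac{\lambda(B(\xi,2\rho))}{(2\rho)^N\Phi(\xi,2\rho)}\right)^{p-1}\rho\dee\rho\dee\lambda(\xi).
$$
By \eqref{eq:Carleson} this is at most $C\epsilon^{p-1}\mu(B(x,4r))\le C\epsilon^{p-1}V(x,r)\M(x,r)$. Hence \eqref{eq:local} holds.\vspace{3pt}

\noindent\underline{Step 3.}
Fix $(x,t)\in Q_T$. Let $r:=\sqrt t/4$, and let $\{x_j\}$ be an $r$-net of $\OO$. By ({\bf H})-(2), \eqref{eq:local}, and \eqref{eq:M2},
$$
\int_0^{r^2}[\G(t-s)w(s)^p](x)\dee s
\le\frac{C\epsilon^{p-1}\phi(x)}{V(x,r)}\sum_je^{-\frac{|x-x_j|^2}{Cr^2}}V(x_j,r)\M(x_j,r)\le C\epsilon^{p-1}w(x,t).
$$
For $r^2\le s<t$, inequalities \eqref{eq:M1} and \eqref{eq:M2} give
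$$
w(y,s)^p\le C\epsilon^{p-1}r^{-2}\phi(y)\left(1+\frac{|x-y|}r\right)^{N+2\gamma}\M(x,\sqrt t).
$$
By the symmetry of $G$ and \eqref{eq:mass}, it follows that $[\G(t-s)w(s)^p](x)\le C\epsilon^{p-1}r^{-2}w(x,t)$ for these $s$. Altogether,
$$
\int_0^t\G(t-s)w(s)^p\dee s\le C_3\epsilon^{p-1}w(t).
$$
In view of \eqref{eq:M3}, $2C_2w$ is a supersolution when $(2C_2)^pC_3\epsilon^{p-1}\le C_2$. This proves assertion~(2).

For any $A>[\mu]_T$ the datum $c_1\mu/A$ is therefore solvable in $Q_T$. Proposition~\ref{P:nec} gives $\Lambda_T(\mu)\le CA$, and Lemma~\ref{L:chain} completes the proof of assertion~(3). $\Box$

\begin{remark}\label{R:Cantor}\rm
Consider the smooth case with $N\ge2$ and $p\ge p_{N+1}$. If $p\ge p_N$, let $n=N$ and let $X\Subset\Omega$ be a cube. Otherwise let $n=N+1$ and let $X\subset\partial\Omega$ be a bi-Lipschitz image of an $(N-1)$-dimensional cube. Put $g(r)=r^{n-2\beta}$ if $p>p_n$, and $g(r)=|\log r|^{-n/2}$ if $p=p_n$. Since $n-2\beta<\dim X$, the usual Cantor construction gives a measure $\mu$ on $X$ such that $\mu(B(x,r))$ is comparable to $g(r)$ for $x\in{\rm supp}\,\mu$ and small $r$. Small multiples of $\mu$ satisfy all the conclusions of \cite[Theorem~1.2]{HI}. However, $\int_0(g(r)r^{-n})^{p-1}r\dee r=\infty$, so $[\mu]_T=\infty$ for every $T$. No positive multiple of $\mu$ is an initial trace.
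\end{remark}

\section{The exact threshold}
\subsection{Preliminary lemmas}
Let $\tilde\K$ and $\tilde\K^*$ be defined like $\K$ and $\K^*$, with the kernel $K(x,y,t)e^{|x-y|/\sqrt t}$ in place of $K$.

\begin{lemma}\label{L:tilde}
For $f\ge0$, we have $\int(\tilde\K^*f)^{p'}\dee\mu\le C\Lambda_T(\mu)\|f\|_{p'}^{p'}$.
\end{lemma}
{\bf Proof.}
By duality it suffices to prove that $\int[\tilde\K(t)\lambda]^p\phi\dee x\le C\int[\K(t)\lambda]^p\phi\dee x$ for every measure $\lambda\ge0$ and every $t<T$. Let $\{x_j\}$ be a $\sqrt t$-net of $\OO$. Put $B_j:=B_\Omega(x_j,\sqrt t)$ and $a_j:=\lambda(B_j)/V(x_j,\sqrt t)$. By ({\bf H})-(2) and H\"older's inequality,
$$
[\tilde\K(t)\lambda](x)^p\le C\phi(x)^p\sum_je^{-\frac{|x-x_j|^2}{Ct}}a_j^p.
$$
By ({\bf H})-(1) and \eqref{eq:vol}, we get $\int[\tilde\K(t)\lambda]^p\phi\dee x\le C\sum_ja_j^p\int_{B_j}\phi^{p+1}\dee x$. Since $\K(t)\lambda\ge C^{-1}a_j\phi$ in $B_j$, the lemma follows. $\Box$\vspace{5pt}

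We call a positive function $f$ on $\OO$ {\it $r$-slow} if $f(x)\le2e^{|x-y|/r}f(y)$ for all $x,y\in\OO$.

\begin{lemma}\label{L:slow}
Let $f$ be $r$-slow, where $r<R$. Then $\PP(\tau)f\asymp f$ for $0<\tau\le r^2$. If $r^2/2\le\tau\le r^2$, then
$$
[\PP(\tau)f](x)\le\exp\left(C\Big(\frac{|x-y|}r\Big)^\alpha+C\frac{|x-y|}r\right)[\PP(\tau)f](y),\qquad x,y\in\OO.
$$
\end{lemma}
{\bf Proof.}
The first assertion follows from \eqref{eq:mass}, and it implies the second one when $|x-y|\ge r/4$. If $|x-y|<r/4$, then the H\"older estimate in ({\bf H})-(2) and \eqref{eq:mass} give
$|[\PP(\tau)f](x)-[\PP(\tau)f](y)|\le C(|x-y|/r)^\alpha f(y)$. We conclude by the first assertion. $\Box$

\subsection{Proof of Theorem~\ref{T3}-(2),(3)}
Assertion~(2) is a consequence of the following proposition.

\begin{proposition}\label{P:sharp}
For every $\theta\in(0,1)$ there are $\delta>0$ and $T_0>0$ such that \eqref{P} has a solution in $Q_T$ whenever $T\le T_0$, $\Lambda_T(\mu)\le\theta$, and $D_T(\mu)\le\delta$.
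\end{proposition}
{\bf Proof.}
We shall choose, in this order, a small $\eta>0$, a large $L\ge2$, and small $\epsilon$, $T_0$, $\delta>0$. The constants $C$ do not depend on them.\vspace{3pt}

\noindent\underline{Step 1.}
For $j=1,2,\dots$, let $u_j$ be the minimal solution of
$$
u(t)=\K(t)\mu+\int_0^t\G(t-s)(qu)(s)\dee s,\qquad q:=\min\{u^{p-1},\epsilon/t,j\}.
$$
It exists, and satisfies this equation at every point, because the finite function $e^{jt}\K(t)\mu$ is a supersolution. The sequence $\{u_j\}$ is nondecreasing. If we show that
\begin{equation}\label{eq:goal}
u_j\le(\epsilon/t)^\beta\quad\mbox{in}\quad Q_T,
\end{equation}
then $\lim_ju_j$ solves \eqref{P}.

Fix $j$, $x_0\in\Omega$, and $t_0\in(0,T/2)$, and write $u=u_j$. Put $\zeta_0(x):=e^{-|x-x_0|/\sqrt{t_0}}$. Since $q$ is bounded, the Neumann series defines a function $\zeta$ on $\OO\times[0,t_0]$ such that $\zeta(t_0)=\zeta_0$ and
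\begin{equation}\label{eq:zeta}
\zeta(s)=\PP(t-s)\zeta(t)+p\int_s^t\PP(\tau-s)(q\zeta)(\tau)\dee\tau,\qquad0\le s<t\le t_0.
\end{equation}
It satisfies $0<\zeta\le Ce^{pjt_0}\zeta_0$. As $q\le\epsilon/t$, Gronwall's inequality for $\tau\mapsto[\PP(\tau-s)\zeta(\tau)](y)$ gives
\begin{equation}\label{eq:Gron}
\PP(t-s)\zeta(t)\le\zeta(s)\le(t/s)^{p\epsilon}\,\PP(t-s)\zeta(t),\qquad0<s<t\le t_0.
\end{equation}
A $\sqrt{t_0}$-net and ({\bf H})-(1) show that
\begin{equation}\label{eq:z0}
\int\zeta_0\dee\mu\le C\delta\,t_0^{\frac N2-\beta}\Phi(x_0,\sqrt{t_0}).
\end{equation}
Hence $X:=(\int\zeta(0)\dee\mu)^{1/p'}$ is finite. So is $I:=\iint_{Q_{t_0}}qu\zeta\phi\dee x\dee s$, because $qu\le je^{js}\K(s)\mu$ and $\PP(s)\zeta(s)\le\zeta(0)$. We insert the equation for $u$ into $\int u(t_0)\zeta_0\phi\dee x+pI$. By Fubini's theorem and \eqref{eq:zeta}, the result is $X^{p'}+I$. Therefore
\begin{equation}\label{eq:id}
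\int_\Omega u(t_0)\zeta_0\phi\dee x+(p-1)I=X^{p'}.
\end{equation}

\noindent\underline{Step 2.}
Put $s_0:=t_0/L^2$. We show that, for suitable $L$ and $\epsilon$,
\begin{equation}\label{eq:flat}
\zeta(x,s)\le e^{2\eta+\eta\rho}\zeta(y,s),\qquad\rho:=\frac{|x-y|}{\sqrt s},\quad x,y\in\OO,\quad0<s\le s_0.
\end{equation}
Suppose that $\zeta(t)$ is $\sqrt t$-slow and $L^2\le t/s\le L^4$. Then \eqref{eq:Gron} and Lemma~\ref{L:slow} give
$$
\zeta(x,s)\le L^{4p\epsilon}\exp\big(CL^{-\alpha}(1+\rho)\big)\zeta(y,s).
$$
Choose $L$ with $CL^{-\alpha}\le\eta$, and then $\epsilon\in(0,1)$ with $L^{4p\epsilon}\le e^\eta$. Then \eqref{eq:flat} holds at the time $s$, and $\zeta(s)$ is $\sqrt s$-slow provided that $e^{2\eta}\le2$. Since $\zeta_0$ is $\sqrt{t_0}$-slow, this proves \eqref{eq:flat} for $t_0/L^4\le s\le s_0$. Smaller $s$ are reached by induction, with $t=L^2s$.\vspace{3pt}

\noindent\underline{Step 3.}
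By ({\bf H})-(3), choose $T_0$ such that $\underline P_{T_0}\ge1-\eta$. Set $Z(y,s):=[\PP(s)\zeta(s)](y)$. For $s\le s_0$, it follows from \eqref{eq:flat}, the inequality $e^{-\eta\rho}\ge1-\eta\rho$, and \eqref{eq:mass} that $Z(y,s)\ge e^{-C\eta}\zeta(y,s)$ if $\eta$ is small. Consequently,
$$
\left(\frac{\zeta(x,s)}{Z(y,s)}\right)^{\frac1p}\le e^{C\eta+\eta\rho}\le e^{C\eta}(1+\eta e^\rho).
$$
By \eqref{eq:zeta}, $Z(y,\cdot)$ is absolutely continuous, with $Z(y,+0)=\zeta(y,0)$ and $\partial_sZ=-p\,\PP(s)(q\zeta)(s)$. Let $f:=q\zeta^{1/p'}\chi_{\{s<s_0\}}$. Since $p/p'=p-1$, we obtain
\begin{align*}
\zeta(y,0)^{\frac1{p'}}&=Z(y,s_0)^{\frac1{p'}}+(p-1)\int_0^{s_0}\!\int_\Omega K(x,y,s)f(x,s)\left(\frac{\zeta(x,s)}{Z(y,s)}\right)^{\frac1p}\phi(x)\dee x\dee s\\
&\le C\zeta_0(y)^{\frac1{p'}}+(p-1)e^{C\eta}\big(\K^*f+\eta\tilde\K^*f\big)(y).
\end{align*}
Here we used $Z(\cdot,s_0)\le2\PP(t_0)\zeta_0\le C\zeta_0$, which follows from \eqref{eq:Gron} and Lemma~\ref{L:slow}.

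Since $q^\beta\le u$, identity \eqref{eq:id} implies $\|f\|_{p'}^{p'}\le I\le\beta X^{p'}$. We take norms in $L^{p'}(\mu)$, and use \eqref{eq:trace} and Lemma~\ref{L:tilde}:
$$
X\le C\left(\int\zeta_0\dee\mu\right)^{\frac1{p'}}+(p-1)e^{C\eta}\big(\theta\beta^\beta\cdot\beta\big)^{\frac1{p'}}X
=C\left(\int\zeta_0\dee\mu\right)^{\frac1{p'}}+e^{C\eta}\theta^{\frac1{p'}}X.
$$
We fix $\eta$ so small that $e^{C\eta}\theta^{1/p'}<1$. Then \eqref{eq:id} and \eqref{eq:z0} give
$$
\int_\Omega u(t_0)\zeta_0\phi\dee x\le C_\theta\,\delta\,t_0^{\frac N2-\beta}\Phi(x_0,\sqrt{t_0}).
$$
Finally, $q\le\epsilon/t$, Gronwall's inequality, and ({\bf H})-(2) yield
$$
u(x_0,2t_0)\le2^\epsilon[\G(t_0)u(t_0)](x_0)\le\frac{C\phi(x_0)}{V(x_0,\sqrt{t_0})}\int_\Omega u(t_0)\zeta_0\phi\dee x\le C_\theta'\,\delta\,(2t_0)^{-\beta}.
$$
With $\delta:=\epsilon^\beta/C'_\theta$ we obtain \eqref{eq:goal}. $\Box$\vspace{5pt}

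\noindent{\bf Proof of Theorem~\ref{T3}-(3).}
Fix $T\le1$ with $\Lambda_T(\mu)\le1$. We apply \eqref{eq:content} to $E=B_\Omega(z,\sigma)$, and use $\Phi(z,\sqrt t)\le C(\sqrt t/\sigma)^\gamma\Phi(z,\sigma)$ for $t>\sigma^2$. This gives
$$
\frac{\mu(B_\Omega(z,\sigma))}{\sigma^{N-2\beta}\Phi(z,\sigma)}\le C\left(\int_1^{T/\sigma^2}\tau^{-\frac{(N+\gamma)(p-1)}2}\dee\tau\right)^{-\beta}.
$$
If $p\le1+2/(N+\gamma)$, the right-hand side tends to $0$ as $\sigma\to+0$, and assertion~(2) applies. In the smooth case with ${\rm dist}\,({\rm supp}\,\mu,\partial\Omega)>0$, only centers with $d(z)$ bounded below matter. For them $\gamma$ may be replaced by $0$, with $C$ depending on that distance. $\Box$

\subsection{Proof of Theorem~\ref{T3}-(4)}
Let $\Omega=\{x_N>0\}$ and $\phi=x_N$. Then $R=\infty$ and $\PP(t)1=1$. We first work with $T=\infty$. Constants in this subsection may depend on the balls involved.

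For a closed ball $B\subset\Omega$, the operator $\K^*:L^{p'}(Q_\infty,\phi\dee x\dee t)\to L^{p'}(B,\dee x)$ is compact. Indeed, by Jensen's inequality and the boundedness of $\K(t)(\chi_B\dee x)$, its part coming from $t<\tau$ has norm at most $C\tau^{1/p}$. The remaining part is compact because $y\mapsto K(\cdot,y,\cdot)\chi_{\{t>\tau\}}$ is continuous from $B$ into $L^p(Q_\infty,\phi\dee x\dee t)$. This continuity follows from ({\bf H})-(2), the bound $\int H^p\phi\dee x\le Ct^{-(N+1)(p-1)/2}$, and $p>p_{N+1}$.

Let $\mu_0$ be the multiple of Lebesgue measure on $\overline{B(2e_N,1)}$ with $\Lambda_\infty(\mu_0)=1$. By compactness, equality holds in \eqref{eq:trace} for some $f\ge0$ with $\|f\|_{p'}=1$. We claim that, for some $\kappa_0<1$, the datum $\kappa_0\mu_0$ has no solution in $Q_\infty$.

If not, then \eqref{eq:grad} holds for $\kappa\mu_0$ for all $\kappa<1$, and hence for $\mu_0$. Take $f_j\to f$ in $L^{p'}$ with $0\le\phi f_j\in C_0^\infty(Q_\infty)$, and let $w_j$ and $w$ be the corresponding functions. Since $\K(s)\mu_0>0$, inequality \eqref{eq:grad} implies $\nabla w_j^{p'/2}\to0$ in $L^2_{\rm loc}(Q_\infty)$. Moreover, $w_j(s)=\K^*(f_j(\cdot,s+\cdot))\to w(s)$ in $L^{p'}(B)$ for every closed ball $B\subset\Omega$, uniformly in $s$. Hence $w$ depends only on $s$. The equation $-(\partial_s+\Delta)(\phi w)=\phi f$ then shows that $f$ depends only on $s$. This contradicts $\|f\|_{p'}=1$, and the claim follows.

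Let $\mu^{(j)}$ be the datum obtained from $\kappa_0\mu_0$ by the symmetry $u\mapsto j^{2\beta}u(j(x-10je_1),j^2t)$. A change of variables gives $\Lambda_\infty(\mu^{(j)})=\kappa_0$. Set $\mu:=\sum_{j\ge1}\mu^{(j)}$. If $\mu$ were solvable in some $Q_T$, then $\kappa_0\mu_0$ would be solvable in $Q_{j^2T}$ for every $j$. Its minimal solution would be global, which is impossible.

It remains to estimate $\Lambda(\mu)$. Let $\lambda$ be a finite partial sum of the series. Split $K$ according to whether $|x-y|<2$ or $|x-y|\ge2$. For $y\in{\rm supp}\,\mu^{(j)}$, the first part involves only $x\in B(10je_1,5)$, and these balls are disjoint. The second part is at most $e^{-2/\sqrt T}K(x,y,t)e^{|x-y|/\sqrt t}$. By Lemma~\ref{L:tilde},
$$
\Lambda_T(\lambda)^{\frac1{p'}}\le\kappa_0^{\frac1{p'}}+Ce^{-2/\sqrt T}\Lambda_T(\lambda)^{\frac1{p'}}.
$$
For small $T$ we absorb the last term and let $\lambda$ increase to $\mu$. Letting $T\to+0$, we find $\Lambda(\mu)\le\kappa_0<1$. $\Box$

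\section{Optimal singularities at the critical exponents}
We use the setting of Theorem~\ref{T4}, so that $\beta=n/2$ and $2c_zA_z^{p-1}=\beta$. Constants may now depend on $\Omega$, $z$, and the data. We take $z=0$. If $z\in\partial\Omega$, we assume that the inner normal is $e_N$, and choose $R_0>0$ with $B(R_0e_N,R_0)\subset\Omega$ and $B(-R_0e_N,R_0)\cap\Omega=\emptyset$. Then
\begin{equation}\label{eq:balls}
|x_N|\le\frac{|x|^2}{2R_0}\quad\mbox{on }\partial\Omega,\qquad|\phi(x)-(x_N)_+|\le\frac{|x|^2}{2R_0}\quad\mbox{in }\R^N.
\end{equation}

\subsection{The kernel near the singular point}
Let $G_0(x,t):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$. Put $k:=G_0/d(z)$ if $z\in\Omega$, and $k:=(x_N)_+G_0/t$ if $z\in\partial\Omega$. Then $k\le Ct^{-\beta}$. Gaussian integration, with \eqref{eq:balls} or with $|\phi(x)-d(z)|\le|x|$, gives
\begin{equation}\label{eq:k}
\int k^p\phi\dee x=\frac{c_z}t\big(1+O(\sqrt t)\big),\qquad\int k^p|x|^a\phi\dee x\le Ct^{\frac a2-1},\qquad\int k^{p-1}\phi\dee x\le Ct^{\beta-1}
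\end{equation}
for small $t$ and $0\le a\le1$.

\begin{lemma}\label{L:kernel}
Let $\vartheta:=\alpha/(N+1)$. For $x\in\Omega$, $y\in\OO$, small $t$, and $0\le s\le t/2$,
$$
|K(x,y,t-s)-k(x,t)|\le Ct^{-\beta}(\varrho^\vartheta+\varrho),\qquad\varrho:=\sqrt t+\frac{|y|+\sqrt s}{\sqrt t}.
$$
\end{lemma}
{\bf Proof.}
By ({\bf H})-(2), $K(x,y,t-s)\le Ct^{-(N+1)/2}$.

Let $z\in\Omega$. The bound just stated suffices if $|y|>d(z)/2$. Otherwise the maximum principle gives $0\le G_0(x-y,t-s)-G(x,y,t-s)\le C$. Moreover, $|G_0(x-y,t-s)-G_0(x,t)|\le Ct^{-N/2}\varrho$ and $|d(y)^{-1}-d(z)^{-1}|\le C|y|$. These estimates imply the assertion.

Let $z\in\partial\Omega$. We may assume that $\varrho$ is small. Put $\delta:=\varrho^{1/(N+1)}$, $h:=\delta\sqrt t$, and $y_*:=he_N$. By ({\bf H})-(2),
$$
|K(x,y,t-s)-K(x,y_*,t)|\le Ct^{-\beta}\delta^\alpha.
$$
Let $G_+(x,\tau):=G_0(x-y_*,\tau)-G_0(x+y_*,\tau)$. For $x\in\partial\Omega$, \eqref{eq:balls} gives $|x\pm y_*|^2\ge(|x|^2+h^2)/2$, and so
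$$
|G_+(x,\tau)|\le\frac{h|x_N|}\tau(4\pi\tau)^{-\frac N2}e^{-\frac{|x|^2+h^2}{8\tau}}\le\frac{Ch|x|^2}{(|x|^2+h^2)^{\frac N2+1}}\le Ch^{1-N}.
$$
Since $-y_*\notin\OO$, the function $G(\cdot,y_*,\cdot)-G_+$ is a bounded solution of the heat equation in $\Omega$ with zero initial data. By the maximum principle and $d(y_*)=h$,
$$
|K(x,y_*,t)-h^{-1}G_+(x,t)|\le Ch^{-N}=Ct^{-\beta}\sqrt t\,\delta^{-N}\le Ct^{-\beta}\delta.
$$
Taylor's formula gives $|h^{-1}G_+(x,t)-x_NG_0(x,t)/t|\le Ct^{-\beta}\delta$. As $K\ge0$, we may replace $x_N$ by $(x_N)_+$ in the resulting estimate. $\Box$

\subsection{A sufficient condition}
We write
$$
\xi(t):=\frac12\log\frac1t,\qquad M(\xi):=A_z^{-1}\mu(B_\Omega(0,e^{-\xi})).
$$
\begin{proposition}\label{P:ODE}
Let $0<\theta\le1$ and $0<\eta<\theta/p'$. Assume that
\begin{equation}\label{eq:spread}
\mu(B_\Omega(x,r))\le Cr^{N-n}(d(x)+r)|\log r|^{-\beta-\theta},\qquad x\in\OO,\quad0<2r\le\min\{|x|,1\}.
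\end{equation}
Assume also that there is a continuous function $m$ such that, for all large $\xi$, $0\le m(\xi)\le C\xi^{-\beta}$ and
\begin{equation}\label{eq:Ric}
m(\xi)\ge M(\xi)+\beta\int_\xi^\infty m(\tau)^p\dee\tau+\xi^{-\beta-\eta}.
\end{equation}
Then \eqref{P} is locally solvable.
\end{proposition}
{\bf Proof.}
Fix $\eta_1\in(\eta,\theta/p')$. For small $t$, with $\xi=\xi(t)$, set
$$
g(t):=1+\xi^{-\eta_1},\quad U:=A_zm(\xi)k,\quad F:=g^{2p-1}U^p,\quad w(t):=\K(t)\mu+\int_0^t\G(t-s)F(s)\dee s.
$$
We first show that
\begin{equation}\label{eq:wU}
w\le U+Ct^{-\beta}\xi^{-\beta-\theta}.
\end{equation}
Cover $\OO\setminus B(0,\sqrt t)$ by means of a $\sqrt t/2$-net $\{x_j\}$ of this set. On the $j$-th ball,
$$
K(x,y,t)\le Ct^{-\frac N2}(d(x_j)+\sqrt t)^{-1}e^{-\frac{|x-x_j|^2}{Ct}}.
$$
By \eqref{eq:spread}, this set contributes at most $Ct^{-\beta}\xi^{-\beta-\theta}$ to $\K(t)\mu$.

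Condition \eqref{eq:spread} also gives $\mu(\{\rho/2\le|y|<\rho\})\le C|\log\rho|^{-\beta-\theta}$ for small $\rho$, and \eqref{eq:Ric} gives $\mu(\{0\})=0$. Summing over dyadic annuli and using Lemma~\ref{L:kernel}, we see that $B(0,\sqrt t)$ contributes at most $A_zM(\xi)k+Ct^{-\beta}\xi^{-\beta-\theta}$.

In the integral of $F$, the times $s>t/2$ contribute at most $\int_{t/2}^t\sup F(s)\dee s\le Ct^{-\beta}\xi^{-\beta-1}$. By Lemma~\ref{L:kernel} and \eqref{eq:k}, the times $s<t/2$ contribute at most
$$
k\iint_{Q_t}F\phi\dee y\dee s+Ct^{-\beta}\int_0^{t/2}\xi(s)^{-\beta-1}\Big(t^{\frac\vartheta2}+(s/t)^{\frac\vartheta2}\Big)\frac{\dee s}s
\le k\iint_{Q_t}F\phi\dee y\dee s+Ct^{-\beta}\xi^{-\beta-1}.
$$
By \eqref{eq:k} and $2c_zA_z^{p-1}=\beta$,
$$
\iint_{Q_t}F\phi\dee y\dee s\le A_z\left(\beta\int_\xi^\infty m^p\dee\tau+C\xi^{-\beta-\eta_1}\right).
$$
Since $\eta_1>\eta$, these estimates and \eqref{eq:Ric} prove \eqref{eq:wU} for small $t$.

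We have $g(+0)=1$ and $g'=\eta_1\xi^{-1-\eta_1}/(2t)$. Fubini's theorem gives
$$
g(t)w(t)=\K(t)\mu+\int_0^t\G(t-s)(gF+g'w)(s)\dee s.
$$
Where $w\le gU$, we have $(gw)^p\le g^{2p}U^p=gF$. Where $w>gU$, \eqref{eq:wU} implies that $w\le Ct^{-\beta}\xi^{-\beta-\theta+\eta_1}$. There, for small $t$,
$$
(gw)^p\le Ct^{-1}\xi^{-1-(\theta-\eta_1)(p-1)}w\le g'w,
$$
because $(\theta-\eta_1)(p-1)>\eta_1$. Thus $gw$ is a supersolution in $Q_T$ for small $T$. $\Box$

\subsection{Proof of Theorem~\ref{T4}}
\underline{Step 1.}
Assume that \eqref{P} is locally solvable, so that $\Lambda(\mu)\le1$. Let $\epsilon\in(0,1)$. By Lemma~\ref{L:kernel} and \eqref{eq:k} there are $D$, $\xi_0>0$ such that
$$
[\PP(t)k(t)^{p-1}](y)\ge(1-\epsilon)\frac{c_z}t\qquad\mbox{if}\quad\xi(t)\ge\xi_0,\quad|y|\le e^{-D}\sqrt t.
$$
Let $\psi$ be a bounded nondecreasing Lipschitz function which vanishes on $(-\infty,\xi_0]$. Put $f:=(2c_z)^{-1}\psi'(\xi(t))k^{p-1}$. After increasing $\xi_0$ if necessary, we have $\Lambda_T(\mu)\le1+\epsilon$ for $T=e^{-2\xi_0}$, and
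$$
\K^*f(y)\ge(1-\epsilon)\psi\Big(\log\frac1{|y|}-D\Big),\qquad\|f\|_{p'}^{p'}\le(1+\epsilon)(2c_z)^{-\beta}\int(\psi')^{p'}\dee\xi.
$$
Since $A_z=(\beta/2c_z)^\beta$, inequality \eqref{eq:trace} becomes
\begin{equation}\label{eq:Hardy}
\int(\psi^{p'})'(\xi)M(\xi+D)\dee\xi\le\frac{(1+\epsilon)^2}{(1-\epsilon)^{p'}}\int(\psi')^{p'}\dee\xi.
\end{equation}
Take $\psi=(\min\{\xi,\xi_1\}-\xi_0)_+$. Then the two integrals in \eqref{eq:Hardy} are at least $(\xi_1-\xi_0)^{p'}M(\xi_1+D)$ and equal to $\xi_1-\xi_0$, respectively. Letting $\xi_1\to\infty$ and $\epsilon\to0$, we get $\limsup_{\xi\to\infty}\xi^\beta M(\xi)\le1$.

Next, suppose that $M(\xi)\ge a\xi^{-\beta}$ for large $\xi$. Take $\psi=\min\{\xi,\xi_1\}^{1/p}-\xi_0^{1/p}$ for $\xi\ge\xi_0$. As $\xi_1\to\infty$, the two integrals are at least $(a\beta+o(1))\log\xi_1$ and equal to $(p^{-p'}+o(1))\log\xi_1$, respectively. Hence $a\le(p-1)p^{-p'}$. This proves both inequalities in assertion~(1).\vspace{3pt}

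\noindent\underline{Step 2.}
We use polar coordinates, together with \eqref{eq:balls} for $\mu_2$ and the representation of $\partial\Omega$ as a $C^2$ graph for $\mu_3$. This gives
$$
\mu_i(B_\Omega(0,e^{-\xi}))=(p-1)b_i\,\xi^{-\beta}\big(1+O(\xi^{-1})\big).
$$
By Step~1, the datum $\kappa\mu_i$ is not locally solvable if $\kappa>\kappa_i$.

Let $\mu=\kappa_i\mu_i$, so that $M(\xi)=(p-1)p^{-p'}\xi^{-\beta}+O(\xi^{-\beta-1})$. If $2r\le\min\{|x|,1\}$, then $|y|\ge r$ in $B(x,r)$. Bounding the density of $\mu$ there, we see that \eqref{eq:spread} holds with $\theta=1$. Choose $0<\eta'<\eta<1/p'$, and put $m(\xi):=p^{-\beta}\xi^{-\beta}(1+\xi^{-\eta'})$. Expanding $m^p$, we find
$$
m(\xi)-\beta\int_\xi^\infty m^p\dee\tau=\frac{p-1}{p^{p'}}\xi^{-\beta}+\frac{p^{-\beta}\eta'}{\beta+\eta'}\xi^{-\beta-\eta'}+O(\xi^{-\beta-2\eta'}).
$$
Thus \eqref{eq:Ric} holds, and $\kappa_i\mu_i$ is locally solvable by Proposition~\ref{P:ODE}. This proves assertion~(2), and shows that the second bound in assertion~(1) is attained.\vspace{3pt}

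\noindent\underline{Step 3.}
It remains to attain the first bound. Let $\theta=1/2$ and $0<\eta<1/(2p')$. We construct a $C^1$ function $q(\tau)\in(0,1)$ such that, for large $\tau$,
\begin{equation}\label{eq:q}
-e^{\tau/2}\le q'\le\frac\beta2(q-q^p),\qquad(\beta+\eta)e^{-\eta\tau}\le\frac\beta2(q-q^p).
\end{equation}
It consists of cycles $j=3,4,\dots$. In the $j$-th cycle, $q$ rises from $1/2$ to $1-1/j$, which it reaches at a time $\tau_j$. It then falls to $1/j$ within the time $1/j$, stays there for the time $j$, and rises back to $1/2$. The rises are slow enough to respect the upper bound for $q'$. Between the cycles $q=1/2$, and we start each cycle so late that the other two inequalities in \eqref{eq:q} hold during it.

Set $m(\xi):=\xi^{-\beta}q(\log\xi)$, and define $M$ by equality in \eqref{eq:Ric}. Then $M(\infty)=0$, and by \eqref{eq:q},
$$
-M'(\xi)=\xi^{-\beta-1}\big[\beta(q-q^p)-q'-(\beta+\eta)\xi^{-\eta}\big]\in[0,C\xi^{-\beta-\frac12}]
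$$
for large $\xi$. Let $\mu$ be the image of the measure $-A_zM'(\xi)\dee\xi$ on $(\xi_0,\infty)$ under the map $\xi\mapsto e^{-\xi}e_N$, where $\xi_0$ is large. Then $\mu(B_\Omega(0,e^{-\xi}))=A_zM(\xi)$ for $\xi>\xi_0$.

The density of $\mu$ with respect to length is at most $C|y|^{-1}|\log|y||^{-\beta-1/2}$. Moreover, $r^{N-n}(d(x)+r)$ is bounded below for the balls $B(x,r)$ which meet ${\rm supp}\,\mu$. Hence \eqref{eq:spread} holds, and $\mu$ is locally solvable by Proposition~\ref{P:ODE}. At $\xi=e^{\tau_j}$ we have
$$
\xi^\beta M(\xi)=q(\tau_j)-\beta\int_0^\infty e^{-\beta s}q(\tau_j+s)^p\dee s-\xi^{-\eta}\longrightarrow1\qquad\mbox{as }j\to\infty.
$$
Thus the first bound is attained, and Theorem~\ref{T4} is proved. $\Box$

\end{document}
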